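\documentclass[12pt,letterpaper]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{problem}{Problem}

\newcommand{\E}{\mathbb{E}}

\title[Cross $t$-intersecting families with two measures]
{A complete intersection theorem for \\ cross $t$-intersecting families with two measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the cross $t$-intersecting families of $k_1$-subsets and $k_2$-subsets of an $n$-set with the largest product of sizes, whenever $4(t-1)(n-k_1-k_2+t-1)\geqslant n$.
They are defined by thresholds on a common set, as conjectured by Hirschorn.
This range is best possible up to the constant $4$, for every $t\geqslant 2$.
We also obtain the corresponding theorem for two different biased measures.
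These results extend the Ahlswede--Khachatrian theorem to two families with different uniformities or biases.
\end{abstract}

\maketitle

\section{Introduction}

Let $[n]:=\{1,2,\dots,n\}$, and let $\binom{[n]}{k}$ denote the set of $k$-subsets of $[n]$.
A family $U$ of sets is \emph{$t$-intersecting} if $|x\cap y|\geqslant t$ for all $x,y\in U$.
By the Erd\H{o}s--Ko--Rado theorem \cite{EKR}, a largest such family in $\binom{[n]}{k}$ is a \emph{$t$-star}, consisting of all $k$-sets through $t$ fixed points, provided $n$ is large.
The answer for all $n$ is given by the complete intersection theorem.

\begin{thm}[Ahlswede and Khachatrian \cite{AK1,AK2}]\label{AK}
Let $k\geqslant t\geqslant 1$ and $n>2k-t$.
Then one of the families $\bigl\{x\in\binom{[n]}{k}:|x\cap[t+2r]|\geqslant t+r\bigr\}$, $0\leqslant r\leqslant (n-t)/2$, is a largest $t$-intersecting subfamily of $\binom{[n]}{k}$.
\end{thm}

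This paper is about the analogue of Theorem~\ref{AK} for two families which are measured in different ways.
We work with probability spaces $(\Omega_1,\mu_1)$, $(\Omega_2,\mu_2)$ of one of two kinds.
In the \emph{uniform setting}, $\Omega_i=\binom{[n]}{k_i}$ and $\mu_i(U)=|U|/\binom{n}{k_i}$.
In the \emph{biased setting}, $\Omega_i=2^{[n]}$ and
\begin{equation*}
	\mu_i(U)=\sum_{x\in U}p_i^{|x|}q_i^{n-|x|}, \qquad\text{where } 0<p_i<1,\ q_i:=1-p_i .
\end{equation*}
Families $U_1\subset\Omega_1$, $U_2\subset\Omega_2$ are \emph{cross $t$-intersecting} if $|x\cap y|\geqslant t$ for all $x\in U_1$, $y\in U_2$.
Such a pair is \emph{optimal} if it maximizes $\mu_1(U_1)\mu_2(U_2)$.
The natural candidates are the \emph{threshold pairs}
\begin{equation}\label{threshold}
	U_i=\{x\in\Omega_i:|x\cap S|\geqslant u_i\}\quad(i=1,2), \qquad S\subset[n],\ \ u_1+u_2=|S|+t,
\end{equation}
where $u_1,u_2$ are integers.
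Hirschorn \cite{Hirschorn} conjectured that some threshold pair is always optimal in the uniform setting.

In that setting, we put
\begin{equation*}
	t':=n-k_1-k_2+t .
\end{equation*}
Two families are cross $t$-intersecting precisely when the families of complements are cross $t'$-intersecting.
There is no constraint if $t'\leqslant 0$.
If $t=1$ or $t'=1$, then the Kruskal--Katona theorem reduces the problem to a comparison of initial segments; see \cite{MT}.
Our main result concerns the remaining parameters.

\begin{thm}\label{uniform-thm}
Let $k_1,k_2\geqslant t\geqslant 2$ and $t'\geqslant 2$, and let $U_1,U_2$ be an optimal pair in the uniform setting.
Assume that one of the following holds:
\begin{itemize}
\item[(i)] $4(t-1)(t'-1)\geqslant n$;
\item[(ii)] $\min\{\mu_1(U_1),\mu_2(U_2)\}\leqslant 1/60$.
\end{itemize}
Then $U_1,U_2$ is a threshold pair.
\end{thm}

Condition (i) holds for every $t\geqslant 2$ if $k_1+k_2\leqslant 3n/4$, and for all $k_1+k_2\leqslant n$ if $t\geqslant 1+\sqrt{n}/2$.
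For given $n$, it excludes only $O(n^2\log n)$ of the $\Theta(n^3)$ triples $(k_1,k_2,t)$.
Part (ii) says that, even for these triples, the conjecture can fail only if both families occupy a constant fraction of their layers.
Here is the version for measures.

\begin{thm}\label{biased-thm}
Let $n\geqslant t\geqslant 2$ and $p_1+p_2<1$, and let $U_1,U_2$ be an optimal pair in the biased setting.
Assume that one of the following holds:
\begin{itemize}
\item[(i)] $4(t-1)(1-p_1-p_2)\geqslant 1$;
\item[(ii)] $\min\{\mu_1(U_1),\mu_2(U_2)\}\leqslant 1/60$.
\end{itemize}
Then $U_1,U_2$ is a threshold pair.
\end{thm}

\noindent
Neither theorem requires $k_i\leqslant n/2$ or $p_i\leqslant 1/2$.

Most earlier exact results identify ranges in which two $t$-stars are optimal.
For $t=1$, this was done by Pyber \cite{Pyber} and by Matsumoto and Tokushige \cite{MT} in the uniform setting.
Suda, Tanaka, and Tokushige \cite{STT} treated two different product measures, whose biases may also vary with the coordinate, by semidefinite programming; their paper is the starting point of the present one.
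For $t\geqslant 2$, see Frankl, Lee, Siggers, and Tokushige \cite{FLST} and Borg \cite{Borg}.
When $k_1=k_2=k$, the exact range $n\geqslant(t+1)(k-t+1)$ is due to Zhang and Wu \cite{ZW} for $t\geqslant 3$ and to Tanaka and Tokushige \cite{TT} for $t=2$.
Recently, Wu and Feng \cite{WF} proved that $t$-stars are optimal for all $p_1,p_2\leqslant 1/(t+1)$.
Beyond the range of stars, Lee, Siggers, and Tokushige \cite{LST} reached the next family in Theorem~\ref{AK} for equal biases and large $t$.
Bulgakov, Gordeev, and Petrov \cite{BGP} showed that Hirschorn's conjecture holds up to a factor polynomial in $n$, and also that it has counterexamples.

Thus some hypothesis is needed in Theorems~\ref{uniform-thm} and \ref{biased-thm}.
When both families are dense, it can pay to balance their measures more finely than integer thresholds allow.

\begin{example}\label{ex}
Let $S=[s]$, $u_1+u_2=s+t$, and $Z=\{s+1,s+2\}\subset[n]$.
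Starting from \eqref{threshold}, delete from $U_1$ the sets $x$ with $|x\cap S|=u_1$ and $x\cap Z=\emptyset$, and add to $U_2$ the sets $y$ with $|y\cap S|=u_2-1$ and $Z\subset y$.
The resulting families are again cross $t$-intersecting.
\end{example}

This construction shows that condition (i) has the right form, even when both biases are less than $1/2$.

\begin{thm}\label{sharp-thm}
There is an absolute constant $c_0>0$ with the following property.
Let $t\geqslant 2$ and $0<\varepsilon\leqslant c_0/(t-1)$, and set
\begin{equation*}
	p_1=\frac{1-\varepsilon}{2}-\frac{\varepsilon}{4(t-1)},\qquad p_2=\frac{1-\varepsilon}{2}+\frac{\varepsilon}{4(t-1)} .
\end{equation*}
If $n$ is sufficiently large, then no threshold pair is optimal, either in the biased setting or in the uniform setting with $k_i=\lfloor p_in\rfloor$.
\end{thm}

We do not determine the optimal pairs in the dense cases where threshold pairs fail.
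Example~\ref{ex} suggests the following question.

\begin{problem}
Is it true that, for every optimal pair, there are a set $S$ and integers $u_1,u_2$ such that $U_i$ contains all $x\in\Omega_i$ with $|x\cap S|>u_i$ and no $x$ with $|x\cap S|<u_i$?
\end{problem}

Our proofs are elementary.
They use shifting and the pushing--pulling operation of Ahlswede and Khachatrian \cite{AK2}, applied so that one family grows while the other shrinks.
The difficulty is that this need not increase the product in either direction, because of a second-order loss.
We turn this difficulty into information: if neither direction helps, then the degree sequences of both families must drop by a definite amount at a specific point.
In the uniform setting, complementation gives a second drop.
For a threshold pair the two drops occur at the same point, but for any other shifted pair they occur at different points and therefore add up.
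This forces both families so far into the tails of a hypergeometric distribution that a threshold pair is larger.

Section~\ref{sec: general} contains the two general inequalities behind this argument.
We prove Theorem~\ref{uniform-thm} in Section~\ref{sec: uniform}, and adapt the proof to Theorem~\ref{biased-thm} in Section~\ref{sec: biased}.
Theorem~\ref{sharp-thm} is proved in Section~\ref{sec: sharp}.
Throughout, we write $\tau:=t-1$ and $\tau':=t'-1$.

\section{Two general inequalities}\label{sec: general}

The first lemma says that an exchange which fails to increase a product must be a large one.

\begin{lem}\label{exchange}
Let $0<\pi_1,\pi_2<1$, and let $w_1,w_2\geqslant 0$ be not both zero.
If
\begin{equation*}
	(1+\pi_1w_1)\bigl(1-(1-\pi_2)w_2\bigr)\leqslant 1,\qquad \bigl(1-(1-\pi_1)w_1\bigr)(1+\pi_2w_2)\leqslant 1,
\end{equation*}
then $\pi_i(1-\pi_i)w_i\geqslant\pi_1+\pi_2-1$ for $i=1,2$.
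\end{lem}

\begin{proof}
The hypotheses read
\begin{align*}
	\pi_1w_1-(1-\pi_2)w_2&\leqslant\pi_1(1-\pi_2)w_1w_2,\\
	\pi_2w_2-(1-\pi_1)w_1&\leqslant(1-\pi_1)\pi_2w_1w_2 .
\end{align*}
If one of $w_1,w_2$ vanished then so would the other, so both are positive.
Adding $\pi_2$ times the first inequality to $1-\pi_2$ times the second gives
$(\pi_1+\pi_2-1)w_1\leqslant\pi_2(1-\pi_2)w_1w_2$.
This is the assertion for $i=2$, and the case $i=1$ is symmetric.
\end{proof}

For $i=1,2$, let $X_i$ be an integer-valued random variable whose mass function $P_i$ is log-concave and has a finite interval as its support.
Let $f_i(h):=\Pr(X_i\geqslant h)$.
Suppose that $(u_1,u_2)$ maximizes $f_1(u_1)f_2(u_2)$ among the pairs of integers with a prescribed sum, and that $u_i-1$ and $u_i$ lie in the support of $X_i$ for $i=1,2$.
Define
\begin{equation}\label{r}
	r_-:=\max_{i=1,2}\frac{f_i(u_i+1)}{f_i(u_i)},\qquad r_+:=\min_{i=1,2}\frac{f_i(u_i)}{f_i(u_i-1)} .
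\end{equation}
Note that $0<r_+<1$.

\begin{lem}\label{tails}
With this notation, $r_-\leqslant r_+$, and the following hold.
\begin{itemize}
\item[(a)] Let $r\in[r_-,r_+]$ be positive.
Then every event $V$ of positive probability on the space of $X_i$ satisfies
\begin{equation*}
	\Pr(V)\leqslant f_i(u_i)\,r^{\,\E[X_i\mid V]-u_i-r/(1-r)} .
\end{equation*}
\item[(b)] For $(i,j)=(1,2)$ or $(i,j)=(2,1)$, we have
\begin{equation*}
	r_-^2\leqslant\frac{P_i(u_i)}{P_i(u_i-1)}\cdot\frac{P_j(u_j+1)}{P_j(u_j)} .
\end{equation*}
\end{itemize}
\end{lem}

\begin{proof}
By log-concavity, $f_i(h)/P_i(h)=\sum_{a\geqslant 0}P_i(h+a)/P_i(h)$ is nonincreasing on the support.
Hence $f_i(h+1)/f_i(h)=1-P_i(h)/f_i(h)$ is nonincreasing wherever it is defined.
Together with the maximality of $f_1(u_1)f_2(u_2)$, this gives $r_-\leqslant r_+$.
For $h$ in the support and $a\geqslant h$, we also have $P_i(a+1)P_i(h)\leqslant P_i(a)P_i(h+1)$.
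Summing over $a$, we get $f_i(h+1)/f_i(h)\leqslant P_i(h+1)/P_i(h)$.
Now (b) follows from $r_-^2\leqslant r_+r_-$, where $j$ is an index attaining $r_-$.

For (a), the monotonicity of the ratios shows that $f_i(h)\leqslant f_i(u_i)r^{h-u_i}$ for all integers $h$.
Let $c:=r/(1-r)$, and choose an integer $h$ with $z:=\E[X_i\mid V]-h\in[c,c+1]$.
Then
\begin{equation*}
	z\Pr(V)\leqslant\E\max\{X_i-h,0\}=\sum_{a>h}f_i(a)\leqslant c\,f_i(u_i)\,r^{h-u_i}.
\end{equation*}
The convex function $\log(c/z)$ agrees with the linear function $(z-c)\log r$ at $z=c$ and $z=c+1$.
Hence $c/z\leqslant r^{z-c}$, and (a) follows.
\end{proof}

\section{Proof of Theorem~\ref{uniform-thm}}\label{sec: uniform}

For $1\leqslant a<b\leqslant n$, the \emph{$(a,b)$-shift} of a family replaces each member $x$ with $b\in x$, $a\notin x$ by $(x\setminus\{b\})\cup\{a\}$, unless the latter set is already a member.
A family is \emph{shifted} if no shift changes it.
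It is standard that applying the same shift to both families preserves their measures and the cross $t$-intersecting property, and that finitely many shifts lead to shifted families; see, e.g., \cite{FLST}.

We first prove the theorem for shifted pairs, and remove this restriction in Subsection~\ref{subsec: unshift}.
Until then, $U_1,U_2$ is a shifted optimal pair.
Both families are nonempty, since $t$-stars are available.
Let
\begin{equation*}
	d_i(a):=\frac{\mu_i(\{x\in U_i:a\in x\})}{\mu_i(U_i)}\qquad(a\in[n]).
\end{equation*}
As $U_i$ is shifted, we have $d_i(1)\geqslant\dots\geqslant d_i(n)$.

\subsection{A drop in the degrees}

Let $\ell\in[n]$ be the largest integer such that both families are invariant under all permutations of $[\ell]$.
The next lemma and its proof apply in both the uniform and the biased setting.

\begin{lem}\label{drop}
Suppose that $\ell<n$.
Then
\begin{equation}\label{drop-eq}
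	d_i(\ell)-d_i(\ell+1)\geqslant\frac{\tau}{\ell}\qquad(i=1,2).
\end{equation}
Moreover, there are integers $h_1,h_2\leqslant\ell$ with $h_1+h_2=\ell+t$ such that some member of $U_i$ meets $[\ell]$ in $h_i$ points, while some member of $\Omega_i\setminus U_i$ meets $[\ell]$ in $h_i-1$ points.
In particular, $\ell\geqslant t$.
\end{lem}

\begin{proof}
Consider the orbits on $\Omega_i$ of the group of permutations of $[\ell+1]$.
The orbit of $x$ is determined by its \emph{height} $|x\cap[\ell+1]|$ and its \emph{tail} $x\setminus[\ell+1]$.
Call an orbit \emph{split} if it meets $U_i$ but is not contained in $U_i$.
Since $U_i$ is shifted and symmetric on $[\ell]$, a split orbit has height between $1$ and $\ell$, and its members in $U_i$ are exactly those avoiding $\ell+1$.
Let $B_i^{h}$ be the union of the split orbits of height $h$ in $\Omega_i$.

\begin{claim}
If $h_1+h_2=\ell+t$, then $U_1\cup B_1^{h_1}$ and $U_2\setminus B_2^{h_2}$ are cross $t$-intersecting.
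The same holds with the indices $1,2$ interchanged.
\end{claim}

Indeed, let $x\in B_1^{h_1}$ and $y\in U_2$ satisfy $|x\cap y|<t$.
We must show that $y\in B_2^{h_2}$.
Some permutation of $[\ell+1]$ carries $x$ into $U_1$, and it must carry $y$ out of $U_2$.
So the orbit of $y$ is split.
Let $h$ be its height, and let $e$ be the number of common points of the two tails.
From $|x\cap y|<t$ we get
\begin{equation*}
	\max\{0,h_1+h-\ell-1\}+e\leqslant t-1 .
\end{equation*}
The two orbits contain sets $x'\in U_1$, $y'\in U_2$ which avoid $\ell+1$ and satisfy
\begin{equation*}
	t\leqslant|x'\cap y'|=\max\{0,h_1+h-\ell\}+e .
\end{equation*}
Comparing the two displays, we find that $|x'\cap y'|=h_1+h-\ell+e=t$.
If $e>0$, then replacing a common point of the tails by $\ell+1$ in $x'$ gives a member of $U_1$ which meets $y'$ in only $t-1$ points.
Hence $e=0$ and $h=h_2$, which proves the claim.

By the maximality of $\ell$, there is a split orbit.
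So we may choose $h_1+h_2=\ell+t$ such that $B_1^{h_1},B_2^{h_2}$ are not both empty.
By the claim and optimality, neither is empty, which proves the second assertion of the lemma.
Let
\begin{equation*}
	\pi_i:=\frac{h_i}{\ell+1},\qquad w_i:=\frac{\mu_i(B_i^{h_i})}{\mu_i(U_i)} .
\end{equation*}
Adding $B_i^{h_i}$ to $U_i$ multiplies its measure by $1+\pi_iw_i$, and removing it multiplies the measure by $1-(1-\pi_i)w_i$.
Thus Lemma~\ref{exchange} gives $\pi_i(1-\pi_i)w_i\geqslant\tau/(\ell+1)$.
An orbit contained in $U_i$ contributes nothing to $d_i(\ell)-d_i(\ell+1)$, and a split orbit contributes a positive amount.
Keeping only the split orbits of height $h_i$, we obtain
\begin{equation*}
	d_i(\ell)-d_i(\ell+1)\geqslant\frac{h_i}{\ell}(1-\pi_i)w_i=\frac{\ell+1}{\ell}\,\pi_i(1-\pi_i)w_i\geqslant\frac{\tau}{\ell}. \qedhere
\end{equation*}
\end{proof}

We return to the uniform setting.
Here $\ell<n$, because $\Omega_1,\Omega_2$ are not cross $t$-intersecting.
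The map $x\mapsto\{n+1-a:a\in[n]\setminus x\}$ turns $U_1,U_2$ into a shifted optimal pair for the parameters $n-k_1$, $n-k_2$, $t'$.
Let $m$ be the least integer such that $U_1,U_2$ are invariant under all permutations of $[n]\setminus[m]$.
Applying Lemma~\ref{drop} to the new pair, we get
\begin{equation}\label{second drop}
	n-m\geqslant t',\qquad d_i(m)-d_i(m+1)\geqslant\frac{\tau'}{n-m}\qquad(i=1,2).
\end{equation}
We have $m\geqslant\ell$, since otherwise the two groups would generate all permutations of $[n]$.

If $m=\ell$, then membership of $x$ in $U_i$ depends only on $|x\cap[\ell]|$.
Since $U_i$ is shifted, Lemma~\ref{drop} shows that $U_i=\{x\in\Omega_i:|x\cap[\ell]|\geqslant h_i\}$, and we have a threshold pair.
It remains to assume that
\begin{equation*}
	m>\ell,
\end{equation*}
and to show that then both (i) and (ii) fail.

\subsection{Comparison with threshold pairs}\label{subsec: compare}

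Let $X_i(x):=|x\cap[\ell]|$, regarded as a random variable on $(\Omega_i,\mu_i)$, and let $e_i:=\E X_i=\ell k_i/n$.
The drops \eqref{drop-eq} and \eqref{second drop} occur at different points, so
\begin{equation*}
	k_i=\sum_{a=1}^nd_i(a)\leqslant nd_i(1)-(n-\ell)\frac{\tau}{\ell}-\tau' .
\end{equation*}
Put $\Delta:=\bigl(\tau(n-\ell)+\tau'\ell\bigr)/n$.
Since $\E[X_i\mid U_i]=\ell d_i(1)$ and $k_1+k_2=n+\tau-\tau'$, we obtain
\begin{equation}\label{excess}
	\E[X_i\mid U_i]\geqslant e_i+\Delta\quad(i=1,2),\qquad e_1+e_2+\Delta=\ell+\tau .
\end{equation}

The mass function of $X_i$ is log-concave, as it satisfies
\begin{equation}\label{ratio}
	\frac{P_i(h+1)}{P_i(h)}=\frac{(\ell-h)(k_i-h)}{(h+1)(n-\ell-k_i+h+1)}
\end{equation}
on its support.
Choose $u_1+u_2=\ell+t$ so as to maximize $M:=f_1(u_1)f_2(u_2)$.
This is the product of the measures of a threshold pair, so Lemma~\ref{drop} and optimality give
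\begin{equation}\label{M}
	0<f_1(h_1)f_2(h_2)\leqslant M\leqslant\mu_1(U_1)\mu_2(U_2).
\end{equation}
Let $v_i:=n-\ell-k_i+u_i$, so that $v_1+v_2=n-\ell+t'$.
Since $M>0$, for $\{i,j\}=\{1,2\}$ we have
\begin{equation}\label{uv}
	u_j-t=\ell-u_i\geqslant 0,\qquad v_j-t'=k_i-u_i\geqslant 0 .
\end{equation}
In particular, $u_i-1$ and $u_i$ lie in the support of $X_i$, and Lemma~\ref{tails} is available.

Let $r\in[r_-,r_+]$ be positive, and write $\kappa(r):=(1+r)/(1-r)$.
Apply Lemma~\ref{tails}(a) to $U_1$ and $U_2$, and multiply.
By \eqref{excess}, the result is
\begin{equation*}
	\mu_1(U_1)\mu_2(U_2)\leqslant Mr^{\Delta-\kappa(r)} .
\end{equation*}
In view of \eqref{M}, this forces $\Delta\leqslant\kappa(r)$.
Letting $r$ tend to $r_-$, we get
\begin{equation}\label{key1}
	\Delta\leqslant\kappa(r_-)\leqslant\kappa(r_+).
\end{equation}
Applying Lemma~\ref{tails}(a) instead to $U_i$ and $\Omega_j$, where $\{i,j\}=\{1,2\}$, gives $\mu_i(U_i)\leqslant Mr^{-\kappa(r)}$.
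Using \eqref{M} again, we get
\begin{equation}\label{key2}
	\mu_j(U_j)\geqslant r_+^{\kappa(r_+)}\qquad(j=1,2).
\end{equation}

\subsection{The case when (i) holds}\label{subsec: i}

By symmetry, we may assume that Lemma~\ref{tails}(b) holds with $(i,j)=(1,2)$.
By \eqref{ratio} and \eqref{uv}, it says that
\begin{equation*}
	r_-^2\leqslant\Bigl(1-\frac{t}{u_1}\Bigr)\Bigl(1-\frac{t}{u_2+1}\Bigr)\Bigl(1-\frac{t'}{v_1}\Bigr)\Bigl(1-\frac{t'}{v_2+1}\Bigr).
\end{equation*}
For real numbers $a,b\geqslant\theta>0$, the inequality $4ab\leqslant(a+b)^2$ gives
\begin{equation}\label{amgm}
	\Bigl(1-\frac{\theta}{a}\Bigr)\Bigl(1-\frac{\theta}{b}\Bigr)=1-\frac{\theta(a+b-\theta)}{ab}\leqslant\Bigl(1-\frac{2\theta}{a+b}\Bigr)^2 .
\end{equation}
Let $z:=t/(\ell+1)$ and $z':=t'/(n-\ell+1)$, both of which lie in $(0,1)$.
It follows that
\begin{equation}\label{r-bound}
	r_-\leqslant\frac{1-z}{1+z}\cdot\frac{1-z'}{1+z'},\qquad\text{and hence}\qquad\Delta\leqslant\kappa(r_-)\leqslant\frac{1+zz'}{z+z'}
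\end{equation}
by \eqref{key1}.
Put $Q:=n\Delta=\tau(n-\ell)+\tau'\ell$.
After clearing denominators, the last inequality becomes
\begin{equation}\label{final}
	Q^2+Q(n+t+t')\leqslant n\ell(n-\ell)+n(n+t+t')+n\tau\tau' .
\end{equation}

Now assume (i).
Then $Q^2\geqslant 4\tau\tau'\ell(n-\ell)\geqslant n\ell(n-\ell)$.
Moreover, $n>\ell+(n-m)\geqslant t+t'\geqslant 4$, so (i) implies $\tau\tau'\geqslant 2$.
Since $\ell\geqslant\tau+1$ and $n-\ell\geqslant\tau'+1$, we have
\begin{equation*}
	Q=n+(\tau-1)(n-\ell)+(\tau'-1)\ell\geqslant n+2\tau\tau'-2\geqslant n+\tau\tau' .
\end{equation*}
Thus $Q(n+t+t')>n(n+t+t')+n\tau\tau'$, and \eqref{final} is contradicted.

\subsection{The case when (ii) holds}\label{subsec: ii}

We show that $r_+>1/50$.
Suppose not, and assume by symmetry that $r_+=f_1(u_1)/f_1(u_1-1)$.
Let $c:=r_+/(1-r_+)\leqslant 1/49$.
Lemma~\ref{tails}(a) with $V=\Omega_2$ gives $u_2\geqslant e_2-c$, and \eqref{key1} gives $\Delta\leqslant 1+2c$.
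So, by \eqref{excess},
\begin{equation*}
	u_1-e_1=\Delta+1-(u_2-e_2)\leqslant 2+3c<2.1 .
\end{equation*}
Since $e_2+\Delta\leqslant\E[X_2\mid U_2]\leqslant\ell$, \eqref{excess} also gives $e_1\geqslant\tau\geqslant 1$.
Using $u_1\leqslant\ell$, we conclude that
\begin{equation}\label{cells1}
	u_1\leqslant 3.1\,e_1,\qquad \ell-e_1\leqslant 2.1\,(\ell-u_1+1).
\end{equation}
In the same way, $e_2+\Delta\leqslant k_2$ gives $e_1':=n-\ell-k_1+e_1\geqslant\tau'\geqslant 1$, so that
\begin{equation}\label{cells2}
	v_1\leqslant 3.1\,e_1',\qquad k_1-e_1\leqslant 2.1\,(k_1-u_1+1).
\end{equation}
As $(\ell-e_1)(k_1-e_1)=e_1e_1'$, it follows from \eqref{ratio}, \eqref{cells1}, and \eqref{cells2} that
\begin{equation*}
	\frac{P_1(u_1)}{P_1(u_1-1)}=\frac{(\ell-u_1+1)(k_1-u_1+1)}{u_1v_1}\geqslant\frac{1}{(2.1\cdot 3.1)^2}>\frac{1}{43}.
\end{equation*}
But then
\begin{equation*}
	r_+=\frac{f_1(u_1)}{f_1(u_1)+P_1(u_1-1)}\geqslant\frac{P_1(u_1)}{P_1(u_1)+P_1(u_1-1)}>\frac{1}{44},
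\end{equation*}
a contradiction.

The function $r^{\kappa(r)}$ is increasing on $(0,1)$, since it equals $\exp(-2\theta\coth\theta)$ at $r=\exp(-2\theta)$.
Therefore \eqref{key2} gives $\mu_j(U_j)>50^{-51/49}>1/60$ for $j=1,2$, which contradicts (ii).
This proves Theorem~\ref{uniform-thm} for shifted pairs.

\subsection{Undoing the shifts}\label{subsec: unshift}

Shifts preserve optimality and conditions (i) and (ii).
The following lemma, applied to the shifts in reverse order, therefore completes the proof of Theorem~\ref{uniform-thm}.
It holds under the assumptions on the parameters in either Theorem~\ref{uniform-thm} or Theorem~\ref{biased-thm}.

\begin{lem}\label{unshift}
Let $U_1,U_2$ be nonempty and cross $t$-intersecting.
If their $(a,b)$-shifts form a threshold pair, then so do $U_1,U_2$.
\end{lem}

\begin{proof}
Let $S,u_1,u_2$ be the data of the threshold pair.
Since its families are nonempty, we have $t\leqslant u_i\leqslant|S|$, and also $u_i\leqslant k_i$ in the uniform setting.
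If the shift moves a set $x\cup\{b\}$, then the new family contains $x\cup\{a\}$ but not $x\cup\{b\}$.
So we may assume that $a\in S$ and $b\notin S$.
Let
\begin{equation*}
	C_i:=\{x\subset[n]\setminus\{a,b\}:x\cup\{a\}\in\Omega_i,\ |x\cap S|=u_i-1\}.
\end{equation*}
For $x\in C_i$, exactly one of $x\cup\{a\}$, $x\cup\{b\}$ lies in $U_i$, and we label $x$ by $a$ or $b$ accordingly.
On all other sets, $U_i$ agrees with its shift.
Call $x\in C_1$ and $y\in C_2$ \emph{adjacent} if $x\cup y\supset S\setminus\{a\}$ and $x\cap y\subset S$.
Adjacent sets have exactly $t-1$ common points, and hence have the same label.

Let $x,x'\in C_1$.
In the uniform setting, suppose that they are equal or differ by exchanging one point for another.
In the biased setting, suppose this only of $x\cap S$ and $x'\cap S$.
Then $x,x'$ have a common neighbor $y$.
Indeed, at most $|S|-u_1+1=u_2-t+1\leqslant u_2-1$ points of $S\setminus\{a\}$ lie outside $x\cap x'$, so we can choose $y\cap S$ to contain them.
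In the biased setting we take $y\subset S$.
In the uniform setting, the number of points outside $S\cup\{b\}\cup x\cup x'$ is at least
\begin{equation*}
	n-|S|-1-(k_1-u_1+1)=k_2-u_2+t'-2\geqslant k_2-u_2,
\end{equation*}
which is enough to complete $y$.

Any two members of $C_1$ are joined by a sequence of such steps, so all members of $C_1$ have the same label.
The same is true of $C_2$, and the two labels agree because every member has a neighbor.
Thus $U_1,U_2$ is the threshold pair on $S$ or on $(S\setminus\{a\})\cup\{b\}$.
\end{proof}

\section{Proof of Theorem~\ref{biased-thm}}\label{sec: biased}

Let $\varepsilon:=1-p_1-p_2$.
By Lemma~\ref{unshift}, we may assume that $U_1,U_2$ are shifted.
By optimality, both families are closed under taking supersets.
Define $\ell$ and $d_i$ as before.
If neither family depends on a point outside $[\ell]$, then $U_i=\{x:|x\cap[\ell]|\geqslant u_i\}$ for some $u_1,u_2$ with $u_1+u_2\geqslant\ell+t$.
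Equality holds by optimality, and we are done.
So assume that one of the families depends on a point $m>\ell$.

We need a substitute for \eqref{second drop}, which comes from the basic step of the generating set method \cite{AK1}.
Let
\begin{equation*}
	B_i:=\{x\in\Omega_i:x\cup\{m\}\in U_i,\ x\setminus\{m\}\notin U_i\},\qquad w_i:=\frac{\mu_i(B_i)}{\mu_i(U_i)}.
\end{equation*}
If $x\in U_1\cup B_1$ and $y\in U_2\setminus B_2$, then $x\cup\{m\}\in U_1$ and $y\setminus\{m\}\in U_2$, so $|x\cap y|\geqslant t$.
The same holds with the indices interchanged.
Hence Lemma~\ref{exchange} applies with $\pi_i=q_i$, and gives
\begin{equation*}
	d_i(m)-p_i=p_iq_iw_i\geqslant\varepsilon .
\end{equation*}
Together with Lemma~\ref{drop}, this yields $d_i(1)\geqslant p_i+\varepsilon+\tau/\ell$.
Thus \eqref{excess} holds for the binomial variables $X_i(x)=|x\cap[\ell]|$, with
\begin{equation*}
	e_i=\ell p_i,\qquad\Delta=\tau+\varepsilon\ell .
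\end{equation*}
Choose $u_1,u_2$ as in Subsection~\ref{subsec: compare}.
Then \eqref{M} holds and $t\leqslant u_i\leqslant\ell$, so \eqref{key1} and \eqref{key2} follow as before.

We now have $P_i(h+1)/P_i(h)=(\ell-h)p_i/((h+1)q_i)$.
Since $p_1=q_2-\varepsilon$ and $p_2=q_1-\varepsilon$, Lemma~\ref{tails}(b) gives, up to symmetry,
\begin{equation*}
	r_-^2\leqslant\Bigl(1-\frac{t}{u_1}\Bigr)\Bigl(1-\frac{t}{u_2+1}\Bigr)\Bigl(1-\frac{\varepsilon}{q_1}\Bigr)\Bigl(1-\frac{\varepsilon}{q_2}\Bigr).
\end{equation*}
By \eqref{amgm}, we obtain \eqref{r-bound} with $z=t/(\ell+1)$ and $z'=\varepsilon$.
Clearing denominators, we get
\begin{equation*}
	\Delta^2+(1+\varepsilon)\Delta\leqslant\ell+1+\varepsilon t .
\end{equation*}
But $\Delta\geqslant 1+\varepsilon t$, and (i) would give $\Delta^2\geqslant 4\tau\varepsilon\ell\geqslant\ell$.
So (i) fails.

Finally, suppose that $r_+\leqslant 1/50$, say with $r_+=f_1(u_1)/f_1(u_1-1)$.
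The derivation of \eqref{cells1} is unchanged.
Since $(\ell-e_1)p_1=e_1q_1$, it gives $P_1(u_1)/P_1(u_1-1)\geqslant 1/(2.1\cdot 3.1)$, and hence $r_+>1/8$, a contradiction.
So $r_+>1/50$, and (ii) fails by \eqref{key2}, as in Subsection~\ref{subsec: ii}.
This proves Theorem~\ref{biased-thm}.

\section{Proof of Theorem~\ref{sharp-thm}}\label{sec: sharp}

In either setting, consider a threshold pair with $|S|=s$.
One of its thresholds exceeds the mean of $|x\cap S|$ by at least $\varepsilon s/2$, and the variance is at most $s/4$.
By Chebyshev's inequality, the product of the measures is at most $1/(\varepsilon^2s)$.
Hence the product for biased threshold pairs, taken over all $s$, attains a maximum $M^*$.
For a family defined on a fixed set of points, the uniform measure tends to the biased measure as $n\to\infty$.
So the largest product for uniform threshold pairs tends to $M^*$.
It therefore suffices to show that Example~\ref{ex}, possibly with the indices interchanged, gives a biased product larger than $M^*$ once $\tau\varepsilon$ is small enough.
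We prove this along an arbitrary sequence of parameters $(t,\varepsilon)$ with $\tau\varepsilon\to 0$, to which all asymptotic notation refers.

Write $b(h;s,p)$ for the binomial mass function, and let $F(u;s,p):=\sum_{h\geqslant u}b(h;s,p)$, so that $\partial F(u;s,p)/\partial p=s\,b(u-1;s-1,p)$.
A threshold pair with data $s,u_1,u_2$ has measures $\alpha_i=F(u_i;s,p_i)$, and
\begin{gather}
	4\alpha_1\alpha_2=(1-D)^2-(\alpha_1-\alpha_2)^2,\label{product}\\
	D:=1-\alpha_1-\alpha_2=F(u_1-\tau;s,p_1+\varepsilon)-F(u_1;s,p_1).\label{D}
\end{gather}
Call a sequence of threshold pairs \emph{central} if $s\to\infty$ and $u_i=sp_i+o(\sqrt{s})$ for $i=1,2$.
Adding these two relations gives $t+\varepsilon s=o(\sqrt s)$, so that $u_i=s/2+o(\sqrt s)$.
Put $\gamma:=\sqrt{2/(\pi s)}$.
By the local limit theorem, $b(h;s,p)$ and $b(h;s-1,p)$ are $(1+o(1))\gamma$ for $h=s/2+o(\sqrt s)$ and $|p-1/2|\leqslant\varepsilon$.
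Thus central sequences satisfy
\begin{align}
	D&=(1+o(1))\,\gamma\,(\tau+\varepsilon s),\label{asym1}\\
	\alpha_2-\alpha_1&=(1+o(1))\,\gamma\,(u_1-u_2)+(1+o(1))\,\gamma\,\frac{\varepsilon s}{2\tau}.\label{asym2}
\end{align}

First take $|s-\tau/\varepsilon|\leqslant 1$ with $s+t$ even, and $u_1=u_2$.
This sequence is central.
It has $D=(1+o(1))D_0$, where $D_0:=\sqrt{8\tau\varepsilon/\pi}$, and $(\alpha_1-\alpha_2)^2=O(1/s)=o(D_0)$.
Hence $4M^*\geqslant 1-(2+o(1))D_0$.

From now on, let $s,u_1,u_2$ attain $M^*$.
By \eqref{D}, we have $D\geqslant b(u_1-1;s,p_1+\varepsilon)>0$.
By \eqref{product}, we have $D\leqslant(1+o(1))D_0\to 0$ and $\alpha_1,\alpha_2\to 1/2$.
It follows that $s\to\infty$, and then the sequence is central by the central limit theorem.
Now \eqref{asym1} gives $(\tau+\varepsilon s)/\sqrt{s}\leqslant(2+o(1))\sqrt{\tau\varepsilon}$, which forces $\varepsilon s/\tau\to 1$.
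So \eqref{asym2} becomes
\begin{equation*}
	|\alpha_1-\alpha_2|=(1+o(1))\,\gamma\lambda,\qquad\text{where }\ \lambda:=\Bigl|u_1-u_2+\frac12\Bigr|\geqslant\frac12 .
\end{equation*}

Suppose that $\alpha_1>\alpha_2$; the other case is handled by interchanging the indices.
Example~\ref{ex} lowers $\alpha_1$ by $\xi:=q_1^2\,b(u_1;s,p_1)$ and raises $\alpha_2$ by $\eta:=p_2^2\,b(u_2-1;s,p_2)$.
Both quantities are $(1+o(1))\gamma/4$.
In the range of $h$ and $p$ considered above, we have
\begin{equation*}
	\log\frac{b(h+1;s,p)}{b(h;s,p)}=o(\gamma),\qquad\frac{\partial}{\partial p}\log b(h;s,p)=\frac{h-sp}{p(1-p)}=o(\sqrt s).
\end{equation*}
Also $p_2-p_1=O(1/s)$, $\log(p_2/q_1)=O(\varepsilon)=o(\gamma)$, and $\gamma\lambda\to 0$.
Therefore $\eta/\xi=1+o(\gamma\lambda)$, and
\begin{align*}
	(\alpha_1-\xi)(\alpha_2+\eta)-\alpha_1\alpha_2
	&=\xi\Bigl(\alpha_1-\alpha_2+\alpha_1\Bigl(\frac{\eta}{\xi}-1\Bigr)-\eta\Bigr)\\
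	&=\xi\gamma\Bigl((1+o(1))\lambda-\frac14\Bigr).
\end{align*}
This is eventually positive, which proves Theorem~\ref{sharp-thm}.

\end{document}
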